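\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\def\P{\mathbb P}\def\E{\mathbb E}\def\T{\mathbb T}\def\cT{\mathcal T}
\def\d{{\rm d}}\def\e{{\rm e}}

\title{{\bf The Sharp Stash Overflow Probability of Path ORAM}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The worst-case probability that the stash of Path ORAM holds more than $R$ blocks is determined up to a constant factor, for every bucket size $Z\ge4$. It is of order $R^{-3/2}b_Z^{-R}$, where $b_Z\in(1,2)$ is an explicit algebraic number. This gives the stash size needed for $\lambda$ bits of security up to an additive constant, and disproves the linear rule extrapolated from simulations. The proof uses a comparison theorem for a reflected recursion on the binary tree and an explicit formula for its stationary solution.
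\end{abstract}
\noindent AMS subject Classification: 60C05, 60E15, 68P25.\\
\noindent Keywords: Oblivious RAM, stash, reflection, comparison theorem, parking on trees.

\section{Introduction}

Let $\T$ be the infinite binary tree with root $o$. We write $|v|$ for the depth of a vertex $v$, $v0$ and $v1$ for its children, and $w\preceq v$ if $w$ lies on the path from $o$ to $v$. Let $\T_L=\{v:|v|\le L\}$. A \emph{subtree} is a finite, possibly empty, set of vertices closed under taking ancestors.

Path ORAM \cite{S} stores $N$ blocks in the vertices of $\T_L$, which are buckets with room for $Z$ blocks each, and in a \emph{stash}, pictured above the root. Every block has a \emph{label}, which is a leaf, and is kept in the stash or on the path from $o$ to its label. Initially the labels are independent and uniform and nothing is stored; a block enters at its first request. A request for a block is served in three steps.
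\begin{enumerate}
\item[(i)] The path to its label is \emph{read}: all blocks on this path move to the stash.
\item[(ii)] The requested block receives a new, independent, uniform label.
\item[(iii)] The path is refilled from the leaf upwards. Each bucket $v$ takes as many blocks as it can from those in the stash whose label $y$ satisfies $v\preceq y$.
\end{enumerate}
We study the number $S$ of blocks left in the stash after a finite sequence of requests. The client has to reserve room for the stash in advance, so the tail of $S$ is the failure probability of the scheme.

For oblivious RAM and other tree-based schemes, see \cite{GO,SCSL,Ring,WCS}. The best rigorous estimate for Path ORAM that we know of is that of Stefanov et al.\ \cite{S}:
\begin{equation}\label{old}
\P(S>R)\le14\cdot(0.6002)^R\qquad\text{for }Z=5,\ L=\lceil\log_2N\rceil .
\end{equation}
It comes from a union bound over subtrees, which does not identify the true rate of decay.

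The true rate matters because concrete parameters are taken from experiments. The following stash sizes are proposed in \cite{S} for a failure probability of $2^{-\lambda}$. They are extrapolated linearly from simulations at small $\lambda$, in which no dependence on $N$ was seen.
\begin{equation}\label{table}
\begin{array}{c|ccc}
 &Z=4&Z=5&Z=6\\ \hline
\lambda=80&89&63&53\\
\lambda=128&147&105&89\\
\lambda=256&303&218&186
\end{array}
\end{equation}
The three columns grow by about $1.22$, $0.88$ and $0.76$ blocks per bit. Events of such small probability cannot be observed directly, and the problem is to find the stash size that is really needed. We solve it up to an additive constant. All three slopes turn out to be too small, and no fixed bucket size brings the slope down to one block per bit.

The answer is expressed through the following polynomials.

\begin{defn}\label{D1}
For $b\in[1,2]$, define $w_j(b)$ by
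$$\sqrt{\frac{1-2u}{1-bu}}=1-\sum_{j\ge1}w_j(b)u^j,$$
and let
$$Q_b(x)=x^Z-\sum_{j=1}^Zw_j(b)x^{Z-j},\qquad \varphi_Z(b)=-Q_b(1)\sqrt{b-1}.$$
For $Z\ge4$, let $b_Z$ be the largest root of $\varphi_Z(b)=1$ in $(1,2)$.
\end{defn}

This root exists by Lemma \ref{root}. We work under two assumptions.
\begin{enumerate}
\item[{\bf(A1)}] $Z\ge4$ and $N\le2^{L+1}$.
\item[{\bf(A2)}] The sequence of requests is fixed in advance.
\end{enumerate}
Assumption {\bf(A1)} allows both $L=\lceil\log_2N\rceil$ and $L=\lceil\log_2N\rceil-1$. We say that the sequence \emph{ends with a scan} if its last $N$ requests are for distinct blocks, as happens when the blocks are requested cyclically. Our main result is as follows.

\begin{thm}\label{main}
Assume {\bf(A1)} and {\bf(A2)}, and let $b=b_Z$. There is a constant $C$, depending only on $Z$, such that the following hold for all integers $R\ge2$.
\begin{enumerate}
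\item[$(1)$] For every sequence of requests,
\begin{equation}\label{up}
\P(S>R)\le\frac1{2\pi}\int_b^2\frac{Q_b(t)\sqrt{(2-t)(t-b)}}{(t-1)^2\,t^{R}}\,\d t\le CR^{-3/2}b^{-R}.
\end{equation}
\item[$(2)$] If $L\ge C\sqrt{R\log R}$, $N\ge2^L$, and the sequence ends with a scan, then
\begin{equation}\label{low}
\P(S>R)\ge C^{-1}R^{-3/2}b^{-R}.
\end{equation}
This remains true if step {\rm(iii)} is replaced by any rule for refilling the path that respects capacities and labels.
\item[$(3)$] The least stash size that guarantees a failure probability of at most $2^{-\lambda}$, for all $L$, $N$ and sequences of requests, is
$$R_Z(\lambda)=\frac{\lambda-\frac32\log_2\lambda}{\log_2b_Z}+O(1),\qquad\lambda\to\infty.$$
\end{enumerate}
\end{thm}

The next example compares this with \eqref{old} and \eqref{table}.

\paragraph{Example 1.1.}
(a) We have $1.49<b_4<1.5$ and $1.83<b_5<1.84$. So the true slopes $1/\log_2b_Z$ exceed $1.70$, $1.13$ and $1$ for $Z=4,5,6$ respectively, and the optimal base in \eqref{old} is $1/b_5<0.547$.

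(b) For $Z=4$, $\P(S>R)\le6R^{-3/2}(1.49)^{-R}$. Hence $R=126$, $207$ and $427$ suffice for $\lambda=80$, $128$ and $256$ respectively.

(c) Some entries of \eqref{table} already fail in small trees. If $N\ge2^{16}$ and the sequence ends with a scan, then $\P(S>R)$ exceeds $2^{-79}$, $2^{-119}$, $2^{-221}$ and $2^{-250}$ for $(Z,R)=(6,53)$, $(6,89)$, $(6,186)$ and $(5,218)$ respectively.

\begin{proof}
(a) The expansion \eqref{w} below gives
$$\varphi_4(1.49)>1.006,\quad\varphi_4(1.5)<0.999,\quad\varphi_5(1.83)>1.04,\quad\varphi_5(1.84)<0.97,$$
and Lemma \ref{root} applies.

(b) In \eqref{up} use $Q_b(t)\le t^4$ and $t^{-R}\le b^{-R}\e^{-R(t-b)/2}$. The function $t^4(t-1)^{-2}\sqrt{2-t}$ decreases on $(1,2)$ and is less than $15$ at $1.49$. Therefore
$$\P(S>R)\le\frac{15\,b^{-R}}{2\pi}\int_0^\infty\sqrt y\,\e^{-Ry/2}\d y=\frac{15}{\sqrt{2\pi}}R^{-3/2}b^{-R}.$$

(c) We use Theorem \ref{rep} and its notation. Fix $v$ with $|v|=h-1$, $h\le5$, and put $p=2^{-h}$. Each of the rays $Y_{\tau_v},X_{\tau_v+1},Y_{\tau_v+1},\dots$ passes through $v'$ independently with probability $p$. The first to do so is a $Y$-ray with probability $1/(2-p)$. After a $Y$-ray has done so, the next is a $Y$-ray with probability $(1-p)/(2-p)$. Unless $\tau_{v'}>N$, the load $U_v$ counts the $Y$-rays that do so before any $X$-ray does. Since $M_o(U)\ge U_v-Zh$,
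$$\P(S>R)\ge\frac1{2-p}\Big(\frac{1-p}{2-p}\Big)^{R+Zh}-2(1-p)^N.$$
The last term is at most $2\e^{-2048}$. Take $h=3,3,4,5$ in the four cases.
\end{proof}

We do not compute the constant in \eqref{low}, and make no claim about the other five entries of \eqref{table} individually.

Section 2 expresses $S$ through a reflected recursion, compares it with a recursion having independent inputs, and solves the stationary equation of the latter. Theorem \ref{main} is proved in Section 3. From now on, $C$ and $c$ denote positive constants that depend only on $Z$ and may change from line to line.

\section{Preparations}

We first describe $S$ in terms of the labels alone. The resulting inputs are dependent, and a random time change makes them independent. With independent inputs, the recursion describes parking on a tree with $Z$ places at each vertex. For one place per vertex see \cite{GP}, and in particular \cite{ACCH}, where parking on $\T$ is analysed by generating functions and by decomposition into clusters.

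\subsection{A reflected recursion for the stash}

Let $a=(a_v)$ be non-negative integer loads on $\T_L$ or on $\T$, and put
$$M_o(a)=\sup_T\sum_{v\in T}(a_v-Z),$$
where $T$ runs over the subtrees. Define $M_v(a)$ in the same way in the tree of descendants of $v$, with $v$ as the root. Then
\begin{equation}\label{rec}
M_v=(a_v+M_{v0}+M_{v1}-Z)^+,
\end{equation}
with $M_v=(a_v-Z)^+$ at a leaf of $\T_L$.

Equip the set of infinite rays from $o$ with the uniform probability measure, and let $[v]$ be the set of rays through $v$. Let $X_i,Y_i$, $i\ge1$, be independent uniform rays, and put
$$\tau_v=\min\{i:X_i\in[v]\}.$$
One child of $v$ has the same value of $\tau$ as $v$; we denote the other child by $v'$. For $i\le N$, let $v(i)$ be the deepest vertex $v\in\T_L$ on $Y_i$ with $\tau_v\le i$, and let $U_v=\#\{i\le N:v(i)=v\}$. Thus, for $|v|<L$,
\begin{equation}\label{vi}
v(i)=v\quad\Longleftrightarrow\quad\tau_v\le i<\tau_{v'}\ \text{ and }\ Y_i\in[v'].
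\end{equation}
The following reduction is due to \cite{S}. We include a short proof.

\begin{thm}\label{rep}
Assume {\bf(A2)}. Then $S$ is stochastically dominated by $M_o(U)$. If the sequence ends with a scan, the two have the same law, and under any other refilling rule $S$ stochastically dominates $M_o(U)$.
\end{thm}

\begin{proof}
Define the \emph{target} of a block as the deepest vertex on the path to its label that has been read at or after its last request. Let $a_v$ count the blocks with target $v$. Under any refilling rule a block sits at or above its target. So the blocks with target in a subtree $T$ sit in $T$ or in the stash, which gives $S\ge M_o(a)$.

Under rule (iii), we claim that all buckets strictly below a block, down to and including its target, are full. Suppose this holds before a request. For a block stored off the path being read, nothing relevant changes. For any other block, let $u$ be the deepest vertex common to that path and the path to its label. After (iii), the buckets strictly below the block and down to $u$ are full. Its target is now either $u$, or its old target lying strictly below $u$. In the second case the remaining buckets were full and have not been touched. This proves the claim.

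Let $T$ consist of those $v$ for which all buckets from $o$ to $v$ are full. By the claim, every block in $T$ or in the stash has its target in $T$. Hence $\sum_{v\in T}a_v\ge S+Z|T|$, and so $S=M_o(a)$.

Number the stored blocks by their last requests, starting with the most recent. Let $X_i$ and $Y_i$ be the labels of block $i$ just before and just after that request. By {\bf(A2)} they are independent and uniform, and we extend them to infinite sequences of rays. The target of block $i$ is at or below $v(i)$, so $M_o(a)\le M_o(U)$. If the sequence ends with a scan, then $a=U$.
\end{proof}

\subsection{Time change and comparison theorem}

Let $0=\Gamma_1<\Gamma_2<\cdots$ have independent exponential gaps of mean one, and let $0<\Gamma'_1<\Gamma'_2<\cdots$ be a Poisson process of rate one. We take these independent of each other and of the rays, and call $(\Gamma_i,X_i)$ the $X$-points and $(\Gamma'_i,Y_i)$ the $Y$-points. Put
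$$t_v=\Gamma_{\tau_v},\qquad B_v=[t_v,t_{v'})\times[v'],\qquad\theta_v=2^{-|v|-1}(t_{v'}-t_v).$$
So $\theta_v$ is the measure of $B_v$. Let $A_v$ be the number of $Y$-points in $B_v$. Let $\omega_v$ consist of the ray $X_{\tau_v}$ and all points in $(t_v,\infty)\times[v]$, with time measured from $t_v$. Note that $\omega_v$ determines $A_w$ for all $w\succeq v$.

For a non-empty subtree $T$, let $\partial T$ be the set of vertices outside $T$ whose parents lie in $T$.

\begin{lem}\label{poi}
Let $T$ be a non-empty subtree. The sets $B_v$, $v\in T$, and $[t_e,\infty)\times[e]$, $e\in\partial T$, partition $[0,\infty)\times[o]$. The following objects are independent.
\begin{enumerate}
\item[$(1)$] For each $v\in T$: the child $v'$, the number $\theta_v$, and the $Y$-points of $B_v$ with time measured from $t_v$. Here $\theta_v$ is exponential of mean one. Given $\theta_v$, the number of points is Poisson of mean $\theta_v$ and their times are independent and uniform.
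\item[$(2)$] For each $e\in\partial T$: the configuration $\omega_e$. It consists of a uniform ray in $[e]$ and two Poisson processes of unit intensity on $(0,\infty)\times[e]$, all independent.
\end{enumerate}
In particular, the $A_v$ are independent copies of a variable $A$ with
$$\P(A=k)=2^{-k-1}\ \ (k\ge0),\qquad\E x^A=\frac1{2-x}.$$
\end{lem}

\begin{proof}
The configuration $\omega_o$ has the law in (2). Suppose that $\omega_v$ has this law. Its ray determines $v'$, and its Poisson processes restrict to independent processes over the two children. The child other than $v'$ inherits the ray. Over $v'$, the first $X$-point arrives after an exponential time of rate $2^{-|v|-1}$. By the strong Markov property at that time, $\omega_v$ splits into the object in (1), $\omega_{v0}$ and $\omega_{v1}$, which are independent and have the stated laws. The set $[t_v,\infty)\times[v]$ splits accordingly. Now use induction on $|T|$.
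\end{proof}

The next theorem is an instance of the directionally convex order; see \cite{SS} for this notion.

\begin{thm}\label{comp}
Assume {\bf(A1)}. Let $\hat A_v=A_v$ for $|v|<L$. For $|v|=L$, let the $\hat A_v$ be Poisson variables of mean $2$, independent of each other and of everything else. Then, for every integer $R\ge0$,
$$\E(M_o(U)-R)^+\le\E(M_o(\hat A)-R)^+.$$
\end{thm}

\begin{proof}
Let $\mathbf 1_v$ be the unit load at $v$, and write $\Delta_vf(a)=f(a+\mathbf1_v)-f(a)$. For all $u,v$, possibly equal,
$$M_o(a+\mathbf1_u)+M_o(a+\mathbf1_v)\le M_o(a+\mathbf1_u+\mathbf1_v)+M_o(a).$$
Indeed, if $T$ and $T'$ are maximizers on the left, use $T\cup T'$ and $T\cap T'$ on the right. So $\Delta_vM_o\in\{0,1\}$ is non-decreasing in $a$. For $f=(M_o-R)^+$ it follows that $\Delta_vf=1_{\{M_o\ge R\}}\Delta_vM_o$ is non-negative and non-decreasing. Hence, for any load $\eta$,
$$f(a+\eta)-f(a)\ge\sum_v\eta_v\Delta_vf(a),$$
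with equality for unit loads. Consequently, if $\xi$ is a random unit load and $\eta$ is a random load with $\E\eta\ge\E\xi$ at every vertex, then
\begin{equation}\label{swap}
\E f(a+\xi)\le\E f(a+\eta).
\end{equation}

Condition on all the rays $X_i$. Then $U$ is the sum of the independent unit loads $\xi^i=\mathbf1_{v(i)}$, $i\le N$. For $|v|<L$, let $\eta^i_v$ count the $Y$-points of $B_v$ with time in $[\Gamma_i,\Gamma_{i+1})$. For $|v|=L$, let the $\eta^i_v$ be new independent Poisson variables of mean $2^{-L}$. The loads $\eta^i$ are conditionally independent. By \eqref{vi}, $\eta_v^i$ and $\xi_v^i$ have the same conditional mean when $|v|<L$, while at a leaf the conditional mean of $\xi^i_v$ is at most $2^{-L}$. So \eqref{swap} allows us to replace the $\xi^i$ by the $\eta^i$, one at a time. Finally, $\sum_{i\le N}\eta^i$ is stochastically dominated by $\hat A$, because $N2^{-L}\le2$.
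\end{proof}

\subsection{Solution of the stationary equation}

We now solve the equation in law
\begin{equation}\label{rde}
\zeta\overset{\rm law}=(A+\zeta_0+\zeta_1-Z)^+,
\end{equation}
where $\zeta_0,\zeta_1$ are copies of $\zeta$ and the three variables on the right are independent. The form of the solution, with a polynomial multiplying the square root of a quadratic, is familiar from the quadratic method of Tutte and Brown \cite{Br,BJ}. We verify it directly.

\begin{lem}\label{root}
Let $Z\ge4$. On $[1,2]$ the function $\varphi_Z$ first increases and then strictly decreases. The root $b=b_Z$ exists, and $Q_b>0$ on $[b,2]$.
\end{lem}

\begin{proof}
With $y=(2-b)u/(1-bu)$ we have
\begin{equation}\label{w}
\sum_{j\ge1}w_j(b)u^j=1-\sqrt{1-y}=\frac y2+\frac{y^2}8+\frac{y^3}{16}+\frac{5y^4}{128}+\frac{7y^5}{256}+\cdots.
\end{equation}
Thus $b^{-j}w_j(b)$ is a polynomial in $(2-b)/b$ with positive coefficients and no constant term. In particular, $b^{-Z}Q_b(b)$ is strictly increasing in $b$.

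Let $r(x)=\sqrt{(x-2)/(x-b)}$ be the branch on $\mathbb C\setminus[b,2]$ with $r(\infty)=1$. By Definition \ref{D1},
\begin{equation}\label{poly}
x^Zr(x)-Q_b(x)=O(1/x),\qquad x\to\infty,
\end{equation}
and the same holds after differentiating in $b$. Since $2(b-x)\partial_br+r=0$, the polynomial $2(b-x)\partial_bQ_b(x)+Q_b(x)$ is bounded in $x$. It therefore equals its value $Q_b(b)$ at $x=b$. Taking $x=1$ gives
$$\varphi_Z'(b)=-\frac{Q_b(b)}{2\sqrt{b-1}}.$$
So once $\varphi_Z'$ is negative, it stays negative. Now $\varphi_Z(1)=0$ and $\varphi_Z(2)=-1$. At $b=1.49$, \eqref{w} gives $w_1+\dots+w_4>2.438$, so
$$\varphi_Z(1.49)>1.438\cdot0.7>1.$$
Hence $b_Z$ exists and $\varphi_Z'(b_Z)<0$, that is, $Q_b(b)>0$ for $b=b_Z$. As $t^{-Z}Q_b(t)$ increases in $t>0$, the last assertion follows.
\end{proof}

In the rest of the paper $b=b_Z$ and $Q=Q_b$.

\begin{thm}\label{sol}
The function
$$F(x)=\tfrac12\Big\{(2-x)x^Z-Q(x)\sqrt{(2-x)(b-x)}\Big\}=\sum_{k\ge0}f_kx^k,\qquad|x|\le b,$$
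is the generating function of a solution $\zeta$ of \eqref{rde}. We have $f_0>0$ and, for $k\ge1$,
\begin{equation}\label{fk}
f_k=\frac1{2\pi}\int_b^2Q(t)\sqrt{(2-t)(t-b)}\,\frac{\d t}{t^{k+1}},\qquad c\le k^{3/2}b^kf_k\le C.
\end{equation}
\end{thm}

\begin{proof}
The square root equals $(b-x)r(x)$. So
$$F(x)=\tfrac12(b-x)r(x)\{x^Zr(x)-Q(x)\}$$
is analytic on $\mathbb C\setminus[b,2]$, and it is bounded by \eqref{poly}. Its jump across the cut is
$$F(t+{\rm i}0)-F(t-{\rm i}0)={\rm i}\,Q(t)\sqrt{(2-t)(t-b)}.$$
Moving the contour in Cauchy's formula onto the cut gives the integral in \eqref{fk}. By Lemma \ref{root} this integral is positive, and the substitution $t=b\e^{y/k}$ gives the two bounds. Also $f_0=w_Z(b)\sqrt{b/2}>0$ and $F(1)=\frac12(1+\varphi_Z(b))=1$. So $(f_k)$ is a probability law.

By the definition of $F$,
$$\frac{F(x)^2}{2-x}-x^ZF(x)=\tfrac14\big\{(b-x)Q(x)^2-(2-x)x^{2Z}\big\}.$$
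The right side is a polynomial, and the left side is $O(|x|^Z)$ at infinity. So its degree is at most $Z$. Comparing coefficients of $x^{k+Z}$ yields $\P(A+\zeta_0+\zeta_1=k+Z)=f_k$ for every $k\ge1$, which is \eqref{rde}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let
\begin{equation}\label{m}
m(x)=\frac{2F(x)}{(2-x)x^Z}=1-\frac{Q(x)}{x^Z}\sqrt{\frac{b-x}{2-x}},\qquad0<x\le b.
\end{equation}
This is a Laurent series with non-negative coefficients, and $m(b)=1$. Since $Q(b)>0$,
\begin{equation}\label{msmall}
m(b\e^{-\delta})\le\e^{-c\sqrt\delta}\qquad\text{for small }\delta>0.
\end{equation}

The upper bound will follow from Theorems \ref{comp} and \ref{sol}. For the lower bound, we must undo the time change on an event of exponentially small probability. We show that a large overflow for the loads $(A_v)$ comes from a subtree that is thin near the root, and that on such a subtree the time change costs only a bounded number of blocks.

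\subsection{Construction and properties of the overflowing subtree}

Write $M_v$ for $M_v((A_w)_{w\in\T})$. It is a function of $\omega_v$. It is also the increasing limit of the variables $M_v^{(k)}$, defined by $M_v^{(0)}=0$ and
$$M^{(k+1)}_v=(A_v+M^{(k)}_{v0}+M^{(k)}_{v1}-Z)^+.$$

\begin{lem}\label{min}
Each $M_v$ has the law of $\zeta$.
\end{lem}

\begin{proof}
By \eqref{rde} and induction, $M_v^{(k)}$ is stochastically dominated by $\zeta$. Let $F_k$ be its generating function, and choose $x\in(1,b)$ with $m(x)<1$. For $s\ge s'$ we have $x^{s^+}-x^{(s')^+}\le x^s-x^{s'}$. A monotone coupling therefore gives
$$0\le F(x)-F_{k+1}(x)\le\frac{F(x)^2-F_k(x)^2}{(2-x)x^Z}\le m(x)\big(F(x)-F_k(x)\big).$$
So $\E x^{M_v}=\E x^\zeta$. Together with the stochastic domination, this proves equality in law.
\end{proof}

Define
$$\cT=\{v:M_w>0\text{ for all }w\preceq v\},\qquad W=\sum_{v\in\cT}(A_v+1)2^{-|v|/8}.$$
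When $\cT$ is finite, \eqref{rec} gives $M_o=\sum_{v\in\cT}(A_v-Z)$.

\begin{lem}\label{thin}
There are constants $K\ge1$ and $R_0$, depending only on $Z$, such that for $R\ge R_0$ and $k=\lceil K\sqrt{R\log R}\,\rceil$,
$$\P\big(M_o=R,\ W\le K,\ \cT\subset\T_{k-1}\big)\ge f_R/2.$$
\end{lem}

\begin{proof}
Put
$$g_j=\E\Big[1_{\{M_o=R\}}\sum_{v\in\cT,\,|v|=j}(A_v+1)\Big].$$
Fix $v$ with $|v|=j$. For a strict ancestor $w$ of $v$, let $w^*$ be its child off the path to $v$. If $v\in\cT$, then \eqref{rec} is linear along this path, so
$$M_o=(A_v+M_{v0}+M_{v1}-Z)+\sum_{w\prec v}(A_w+M_{w^*}-Z).$$
The variables on the right are independent. Drop the condition $v\in\cT$, sum over the $2^j$ choices of $v$, and use $\E(A+1)x^A=2(2-x)^{-2}$. Writing $[x^n]$ for the coefficient of $x^n$, we obtain
\begin{equation}\label{gj}
g_j\le[x^R]\,\frac{2F(x)^2\,m(x)^j}{(2-x)^2x^Z}=\tfrac12[x^{R-Z}]\,m(x)^{j+2}.
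\end{equation}

The coefficients $\mu_n$, $n\ge-Z$, of $m(bx)$ form a probability law. By \eqref{fk} and $b<2$, we have $\mu_n\le Cn^{-3/2}$ for $n\ge1$. If $j+2$ independent variables with this law add up to $R-Z$, one of them is at least $(R-Z)/(j+2)$. Conditioning on the others shows that, for $R\ge2Z$,
$$g_j\le\tfrac12b^{Z-R}(j+2)\sup_{n\ge(R-Z)/(j+2)}\mu_n\le C(j+2)^{5/2}f_R.$$
Hence $\E(W\mid M_o=R)\le C$, and $\P(M_o=R,\,W>K)\le f_R/4$ when $K$ is large.

Next take $x=b\e^{-\delta}$ with $\delta=R^{-1}\log R$. For large $R$, \eqref{gj} and \eqref{msmall} give
$$\P(M_o=R,\ \cT\not\subset\T_{k-1})\le g_k\le x^{Z-R}m(x)^{k+2}\le Cb^{-R}R^{1-cK}.$$
By \eqref{fk}, this is at most $f_R/4$ when $cK\ge3$ and $R$ is large.
\end{proof}

\subsection{Removal of the time change}

Let $n_X(u)$ and $n_Y(u)$ count the $X$-points and the $Y$-points with time in $[0,u]$, and put
$$D(s)=\sup_{u\le s}|n_X(u)-u|+\sup_{u\le s}|n_Y(u)-u|,\qquad s_j=2^{5j/4},\qquad\delta_j=2^{3j/4}.$$
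Let $|v|=j$. A $Y$-point of $B_v$ with time $t$ is called \emph{good} if
\begin{equation}\label{good}
t_{v'}-t>\delta_j,\qquad t_{v'}\le s_j,\qquad D(s_j)\le\delta_j,
\end{equation}
and \emph{bad} otherwise. The index $i=n_Y(t)$ of a good point satisfies
\begin{equation}\label{index}
i<n_X(t_{v'})=\tau_{v'}\qquad\text{and}\qquad i<s_j.
\end{equation}

\begin{lem}\label{loss}
Let $T$ be a non-empty subtree. Let
$$H=\{\cT=T,\ A_v=a_v\text{ for }v\in T\}$$
be an event of positive probability on which $W\le K$. Given $H$, the expected number of bad points in $\bigcup_{v\in T}B_v$ is at most $CK^2$.
\end{lem}

\begin{proof}
By \eqref{rec}, the loads on $T$ and the values $M_e$, $e\in\partial T$, determine $M_v$ on $T$. Hence
$$H=\bigcap_{v\in T}\{A_v=a_v\}\cap\bigcap_{e\in\partial T}\{M_e=0\},$$
and the objects in Lemma \ref{poi} remain independent given $H$. In this proof all expectations and probabilities are conditional on $H$. Each $\omega_e$ has a density of at most $1/f_0$ with respect to its original law. For $v\in T$, the $a_v$ points of $B_v$ have uniform times, and $\theta_v$ is a gamma variable of shape $a_v+1$ and rate $2$. In particular,
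\begin{equation}\label{gamma}
\E\theta_v=(a_v+1)/2,\qquad\E\theta_v^{-1/2}\le\sqrt{2\pi}.
\end{equation}

We first prove that
\begin{equation}\label{D}
\E D(s)\le CK\sqrt s,\qquad s\ge1.
\end{equation}
Split $n_X(u)$, $n_Y(u)$ and the measure $u$ of $[0,u]\times[o]$ according to the partition in Lemma \ref{poi}. The $X$-points are the point at time $0$, the points at the times $t_{v'}$ for $v\in T$, and the Poisson points of the $\omega_e$. The point at time $0$ contributes $1$ to $D(s)$. By Doob's inequality, a vertex $e\in\partial T$ contributes at most $4f_0^{-1}(2^{-|e|}s)^{1/2}$ in expectation.

Let $v\in T$ and $p=2^{-|v|-1}$. Given $\theta_v$, each $Y$-point of $B_v$, and the $X$-point at time $t_{v'}$, occurs by time $s$ with probability at most $\min(1,ps/\theta_v)$. The part of $B_v$ before time $s$ has measure at most $\min(\theta_v,ps)$. Using $\min(y,z)\le\sqrt{yz}$ and \eqref{gamma}, the expected contribution of $v$ is at most
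$$\sqrt{ps}\,\big\{(a_v+1)\E\theta_v^{-1/2}+2\E\theta_v^{1/2}\big\}\le C(a_v+1)\sqrt{ps}.$$
Each $v\in T$ has at most two children in $\partial T$, and $\sum_{v\in T}(a_v+1)2^{-|v|/2}\le K$. Summing the contributions proves \eqref{D}.

Now let $v\in T$ with $|v|=j$. Since $t_{v'}\le\sum_{w\preceq v}2^{|w|+1}\theta_w$,
$$\E t_{v'}\le\sum_{w\preceq v}2^{|w|}(a_w+1)\le K2^{9j/8}.$$
So the probability that a uniformly chosen $Y$-point of $B_v$ violates one of the three conditions in \eqref{good} is at most
$$(2^{-j}\delta_j)^{1/2}\,\E\theta_v^{-1/2}+\frac{\E t_{v'}}{s_j}+\frac{\E D(s_j)}{\delta_j}\le CK2^{-j/8}.$$
Multiplying by $a_v$ and summing over $v\in T$ gives the bound $CK^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\paragraph{(a) The upper bound.}
For non-negative integer-valued variables, write $V\le_{\rm icx}V'$ if $\E(V-k)^+\le\E(V'-k)^+$ for all integers $k\ge0$. Equivalently, $\E g(V)\le\E g(V')$ for all non-decreasing convex $g$. Let $\Pi$ be Poisson of mean $2$. We claim that
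\begin{equation}\label{leaf}
(\Pi-Z)^+\le_{\rm icx}\zeta.
\end{equation}
By \eqref{rde}, $\E(\zeta-k)^+\ge\E(A-Z-k)^+=2^{-Z-k}$. On the other hand,
$$\E(\Pi-5)^+=\tfrac{67}3\e^{-2}-3<2^{-5},$$
and $\P(\Pi=n+1)\le\frac12\P(\Pi=n)$ for $n\ge3$. Hence $\E(\Pi-n)^+\le2^{-n}$ for all $n\ge5$.

Only the case $Z=4$, $k=0$ remains. Keeping the events $\{A\ge4\}$ and $\{A=3\}$ in \eqref{rde}, we find
$$\E\zeta\ge\E(A-4)^++\tfrac1{16}\E(\zeta_0+\zeta_1)+\tfrac1{16}\E(\zeta_0+\zeta_1-1)^+\ge\tfrac1{16}+\tfrac18\E\zeta+\tfrac1{256}.$$
So $\E\zeta\ge\frac{17}{224}>0.0758$, whereas $\E(\Pi-4)^+=\frac{46}3\e^{-2}-2<0.0752$. This proves \eqref{leaf}.

The order $\le_{\rm icx}$ is preserved by independent sums and by the map $s\mapsto(s-Z)^+$. Starting from \eqref{leaf} at the leaves and using \eqref{rec} and \eqref{rde}, we get $M_o(\hat A)\le_{\rm icx}\zeta$. By Theorems \ref{rep} and \ref{comp},
$$\P(S>R)\le\E(S-R)^+\le\E(\zeta-R)^+=\sum_{n\ge1}nf_{R+n}.$$
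Both inequalities in \eqref{up} now follow from \eqref{fk}, since $\sum_{n\ge1}nt^{-n-1}=(t-1)^{-2}$.

\paragraph{(b) The lower bound.}
Take $K$ and $R_0$ from Lemma \ref{thin}. Let $\ell$ be an integer at least twice the bound $CK^2$ of Lemma \ref{loss}, and put
$$R'=\max(R+\ell+1,R_0),\qquad k=\big\lceil K\sqrt{R'\log R'}\,\big\rceil.$$
If the constant in Theorem \ref{main}(2) is large enough, then $L\ge2k$. By the two lemmas and Markov's inequality, the following holds with probability at least $f_{R'}/4$: we have $M_o=R'$ and $\cT\subset\T_{k-1}$, and $\bigcup_{v\in\cT}B_v$ contains at most $\ell$ bad points.

On this event, let $(\Gamma_i',Y_i)$ be a good point of $B_v$ with $v\in\cT$. By \eqref{index}, $i\le2^{2k}\le N$ and $i<\tau_{v'}$. Since $Y_i\in[v']$, this forces $v(i)\preceq v$, so $v(i)\in\cT$. Distinct points have distinct indices. Therefore
$$M_o(U)\ge\sum_{v\in\cT}(U_v-Z)\ge\sum_{v\in\cT}(A_v-Z)-\ell=R'-\ell>R.$$
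By Theorem \ref{rep}, $\P(S>R)\ge f_{R'}/4$ under any refilling rule. As $R'-R$ is bounded, \eqref{fk} gives \eqref{low}.

\paragraph{(c) The stash size.}
Let $p(R)$ be the supremum of $\P(S>R)$ over all $L$, $N$ and sequences satisfying {\bf(A1)} and {\bf(A2)}. By (a) and (b),
$$-\log_2p(R)=R\log_2b+\tfrac32\log_2R+O(1).$$
Hence the least $R$ with $p(R)\le2^{-\lambda}$ satisfies $R\log_2b+\frac32\log_2R=\lambda+O(1)$. In particular $\log_2R=\log_2\lambda+O(1)$, and assertion (3) follows. \qed

\end{document}
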